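\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,chngcntr}
\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introprop}[introtheorem]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\Mmod}{\mathcal{M}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shG}{\mathscr{G}}
\newcommand{\shT}{\mathscr{T}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Large Hodge submodules on simply connected varieties}
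\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popa and Schnell deduce Viehweg's hyperbolicity conjecture from the existence of a large graded submodule inside a Hodge module, and ask which spaces can support such objects. We show that their existence places no restriction on the fundamental group, and does not imply that the cotangent bundle is weakly positive. The basic examples are compactified Hilbert modular varieties. Consequently, neither topological hyperbolicity nor the weak positivity predicted by Viehweg and Zuo is a formal consequence of largeness.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spaces that support large submodules}
We work over $\CC$. Let $X$ be a smooth projective variety, and let $M$ be a polarizable Hodge module with strict support $X$. Index its filtered $\mathscr{D}$-module $(\Mmod,F_\bullet\Mmod)$ so that $F_0\Mmod$ is the first nonzero step. We call a graded $\Sym\shT_X$-submodule
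\[
\shG_\bullet\subseteq \gr^F_\bullet\Mmod
\]
\emph{large without boundary} if $\shG_0$ contains a big line bundle and every $\shG_k$ is torsion-free. This is the case $D=0$ of the notion of a large submodule in \cite{PS}.

Popa and Schnell construct such an object on the projective base of any smooth family with maximal variation whose fibers have good minimal models. They view hyperbolicity as part of the general problem of deciding which spaces support Hodge-theoretic objects of this kind.

Two further properties are expected of these base spaces. Viehweg and Zuo ask whether the (logarithmic) cotangent bundle is weakly positive \cite[Problem~1.5]{VZ}. Lu, Sun and Zuo propose that the fundamental group should be large, which they call topological hyperbolicity \cite{LSZ}. Both expectations are modeled on variations of Hodge structure, where one has the following essentially known statement.

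\begin{introprop}\label{prop:pure}
Suppose that $\dim X>0$, that $M$ is a variation of Hodge structure on all of $X$, and that $F_0\Mmod$ contains a big line bundle. Then $\pi_1(X)$ is infinite and $\Omega^1_X$ is weakly positive.
\end{introprop}

If this extended to large submodules, the construction in \cite{PS} would give both conclusions for smooth families. Our main result is that both extensions are false.

\begin{introtheorem}\label{thm:main}
For every $n\geq 2$ there is a smooth projective variety $X$ of dimension $n$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item It supports a submodule $\shG_\bullet$ that is large without boundary. Every $\shG_k$ is locally free, $\shG_0$ is a big line bundle, and $\shT_X\otimes\shG_0\to\shG_1$ is generically an isomorphism.
\item It is simply connected.
\item The bundle $\Omega^1_X$ is not weakly positive. In fact, there is a covering family of curves $g\colon C\to X$ such that $g^*\Omega^1_X$ has a quotient line bundle of negative degree.
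\end{enumerate}
\end{introtheorem}

It follows that the fundamental group is not restricted at all.

\begin{introtheorem}\label{thm:groups}
Let $Z$ be a smooth projective variety of dimension $n\geq2$.
\begin{enumerate}[label=(\roman*)]
\item There is a smooth projective $n$-fold $X$ that supports a large submodule without boundary, together with a generically finite morphism $X\to Z$ inducing an isomorphism $\pi_1(X)\simeq\pi_1(Z)$.
\item If $n\geq4$, there is a smooth projective $n$-fold $X$ with $\pi_1(X)\simeq\pi_1(Z)$ that supports a large submodule without boundary, and for which $\Omega^1_X$ is not weakly positive.
\end{enumerate}
\end{introtheorem}

\subsection{Previous results}
Positivity of Higgs subsheaves, beginning with \cite{VZ}, underlies most hyperbolicity theorems for base spaces. Besides \cite{PS}, see Deng \cite{Deng} for Kobayashi hyperbolicity, Taji \cite{Taji} for families of arbitrary variation, and Casalaina-Martin and Zhjeqi \cite{CMZ} for stacks. The negativity behind Proposition~\ref{prop:pure} is due to Zuo \cite{Zuo}; see also \cite{PW}.

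The individual ingredients of our examples are classical. Cusp forms vanish to high order at high level, a fact exploited by Mumford \cite{Mumford}, Nadel \cite{Nadel}, and, for Higgs bundles, Brunebarbe \cite{Brunebarbe}. Simple connectedness of compactified Hilbert modular varieties follows from a theorem of Serre \cite{Serre} and is well known; see \cite[Chapter~IV]{vdG} for surfaces. The line bundle responsible for part (iii) of Theorem~\ref{thm:main} is the one that gives the failure of abundance for Hilbert modular foliations, found by Brunella and McQuillan \cite{Brunella}.

\subsection{Outline of the proof}
Let $(X,D)$ be a toroidal compactification of a Hilbert modular variety of high level. Then $\Omega^1_X(\log D)=L_1^{2}\oplus\dots\oplus L_n^{2}$.
\begin{enumerate}
\item We twist the pieces of a logarithmic Higgs bundle by successively smaller multiples of $-D$. This removes the poles of the Higgs field and gives a torsion-free submodule of $\gr^F_\bullet\Mmod$.
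\item At high level, the first piece remains big after the twist.
\item The loops around $D$ generate the arithmetic group, so $\pi_1(X)$ is trivial.
\item The map $\Omega^1_X\to L_1^2$ vanishes at the deepest points of $D$. The Hodge index theorem shows that $L_1^2$ is no longer pseudo-effective once we subtract the exceptional divisor over such a point.
\end{enumerate}

\subsection{What is new, and what is not proved}
The new point is that these varieties satisfy the largeness hypothesis with empty boundary while violating both conclusions of Proposition~\ref{prop:pure}. This falls short of deciding weak positivity or topological hyperbolicity for actual smooth families, and it does not strengthen the main theorem of \cite{PS}. Our Hodge modules come from families of abelian varieties that do degenerate along $D$. The results show that a proof of either conjecture must use more about a smooth family than the existence of its large submodule.

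\section{Construction of graded submodules}

\subsection{Higgs bundles inside Hodge modules}
Let $D$ be a reduced simple normal crossing divisor on a smooth projective variety $X$. Let $\VV$ be a polarizable variation of rational Hodge structure on $X\setminus D$ with unipotent local monodromy. The associated graded of its canonical extension is a logarithmic Higgs bundle
\[
\shE_\bullet=\shE_0\oplus\dots\oplus\shE_w,\qquad
\theta\colon\shE_k\to\Omega^1_X(\log D)\otimes\shE_{k+1},
\]
where $\shE_0$ is the smallest nonzero step of the Hodge filtration. Each $\shE_k$ is locally free.

By \cite[Theorem~3.21]{Saito}, $\VV$ extends to a polarizable Hodge module $M$ with strict support $X$. We use the following consequence of \cite[3.10]{Saito}, which is explained in the section ``Constructing the Higgs bundle'' of \cite{PS}. With the matching indexing, $F_k\Mmod=0$ for $k<0$, and there are inclusions
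\[
\shE_k\subseteq\gr^F_k\Mmod
\]
under which a logarithmic vector field $\xi$ acts on $\shE_k$ as $\theta(\xi)$.

\subsection{Removing the poles}

\begin{lemma}\label{lem:twist}
Put $\shG_k=\shE_k\bigl(-(w+1-k)D\bigr)$ for $0\leq k\leq w$, and $\shG_k=0$ otherwise. Then $\shG_\bullet$ is a graded $\Sym\shT_X$-submodule of $\gr^F_\bullet\Mmod$. It is large without boundary if $\shE_0\bigl(-(w+1)D\bigr)$ contains a big line bundle.
\end{lemma}

\begin{proof}
Let $t$ be a local equation of $D$, and let $\xi$ be any local vector field. Then $t\xi$ is logarithmic. The action of $\shT_X$ on $\gr^F_\bullet\Mmod$ is $\shO_X$-linear, so for a local section $e$ of $\shE_k$ we have
\[
\xi\cdot\bigl(t^{w+1-k}e\bigr)=t^{w-k}\,\theta(t\xi)e.
\]
For $k<w$ this lies in $\shG_{k+1}$, and for $k=w$ it is zero. The last assertion holds because the $\shG_k$ are locally free.
\end{proof}

\section{Hilbert modular varieties}

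\subsection{Notation and background}\label{sec:setup}
Fix a totally real number field $F$ of degree $n\geq2$, with ring of integers $\mathfrak o$. For an integer $N\geq3$, the principal congruence subgroup $\Gamma=\Gamma(N)\subseteq\SL_2(\mathfrak o)$ is neat. Put $U=\Gamma\backslash\HH^n$. Choose a smooth projective toroidal compactification $X$ of $U$ whose boundary $D$ has simple normal crossings \cite{AMRT}.

We recall the structure of the boundary. Move a cusp to $\infty$ by an element of $\SL_2(F)$. Its stabilizer is then an extension of a group of units by a lattice of translations $\Lambda\subseteq F$. One has $\Lambda=N\Lambda_1$, where $\Lambda_1$ is the corresponding lattice for $\SL_2(\mathfrak o)$. Near the cusp, $X$ is locally a toric variety for the torus $\CC^n/\Lambda$. Each local component of $D$ corresponds to a primitive totally positive vector $v\in\Lambda$, and has the following two properties:
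\begin{itemize}
\item a small loop around it represents translation by $v$;
\item for $\nu$ in the dual lattice of $\Lambda$, the function $e^{2\pi i\Tr(\nu z)}$ vanishes along it to order $\Tr(\nu v)$.
\end{itemize}
The vectors belonging to a maximal cone form a basis of $\Lambda$, and the corresponding $n$ components meet in a point.

Let $\VV_i$ be the real variation of Hodge structure of weight one given by the $i$-th embedding $\Gamma\to\SL_2(\RR)$. Its local monodromy is unipotent. Let $L_i$ be the canonical extension of $\VV_i^{1,0}$. Near the cusp it is generated by $e_i=(z_i,1)$. Since $dz_1,\dots,dz_n$ form a frame for the logarithmic differentials there, the Kodaira--Spencer maps give an isomorphism
\begin{equation}\label{eq:KS}
\Omega^1_X(\log D)\simeq L_1^{2}\oplus\dots\oplus L_n^{2}.
\end{equation}

The tensor product $\VV=\VV_1\otimes\dots\otimes\VV_n$ runs over all Galois conjugates of the standard representation. It therefore descends to $\QQ$, together with its polarization. Its Higgs bundle has $w=n$ and
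\[
\shE_0=\lambda:=L_1\otimes\dots\otimes L_n .
\]
By \eqref{eq:KS}, the map $\shT_X(-\log D)\otimes\shE_0\to\shE_1$ is an isomorphism.

The Chern form $\omega_i$ of the Hodge metric on $L_i$ is a positive multiple of
$\sqrt{-1}\,dz_i\wedge d\bar z_i/(\operatorname{Im}z_i)^2$.
By \cite[Theorems~1.4 and~3.1]{Mumford}, the Chern forms of any direct sum of the $L_i$ represent its Chern classes as currents on $X$. Applying this to $L_i\oplus L_i$ and to $L_1\oplus\dots\oplus L_n$ gives
\begin{equation}\label{eq:numbers}
c_1(L_i)^2=0\ \text{ in } H^4(X,\RR),\qquad (L_1\cdots L_n)>0.
\end{equation}

\begin{lemma}\label{lem:nef}
Each $L_i$ is nef, and is numerically trivial on $D$. If $g\colon C\to X$ is a morphism from a smooth projective curve whose image meets $U$, then $\deg g^*L_i=0$ if and only if $dz_i$ pulls back to zero. The line bundle $\lambda$ is big.
\end{lemma}

\begin{proof}
The stabilizer of a cusp multiplies $e_i$ by constants. So $L_i$ has locally constant transition functions near $D$, and is numerically trivial on $D$.

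The squared norm of $e_i$ is a constant multiple of $\operatorname{Im}z_i$. Near a point of $C$ that maps to $D$, with local coordinate $s$, this is comparable to $-\log|s|$. Such points therefore contribute nothing to the degree, and $\deg g^*L_i=\int g^*\omega_i$. This proves nefness and the assertion about curves. Finally, $\lambda$ is nef with $\lambda^n>0$ by \eqref{eq:numbers}.
\end{proof}

\subsection{Cusp forms}

\begin{lemma}\label{lem:big}
Fix $m\geq1$. If $N$ is sufficiently large, then $\lambda(-mD)$ is big.
\end{lemma}

\begin{proof}
Choose a nonzero cusp form for $\SL_2(\mathfrak o)$ of some parallel weight $k>0$. It defines a section of $\lambda^k$. At each cusp, its Fourier expansion involves only totally positive $\nu$ in the dual lattice of $\Lambda_1$. If $v\in N\Lambda_1$ is totally positive, then $\Tr(\nu v)$ is a positive multiple of $N$. Hence $k\lambda-ND$ is effective. For $N>mk$, the identity
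\[
\lambda-mD=\Bigl(1-\frac{mk}{N}\Bigr)\lambda+\frac mN\,(k\lambda-ND)
\]
expresses $\lambda-mD$ as the sum of a big class and an effective one.
\end{proof}

\subsection{The fundamental group}

\begin{lemma}\label{lem:pi1}
The variety $X$ is simply connected.
\end{lemma}

\begin{proof}
The map $\Gamma=\pi_1(U)\to\pi_1(X)$ is surjective and kills the loops around $D$. At each cusp these loops generate $\Lambda$. The kernel therefore contains every unipotent element of $\Gamma$.

The field $F$ has a real place and infinitely many units. In this situation, Serre's solution of the congruence subgroup problem \cite{Serre} states that $\Gamma(N)$ is the normal closure in $\SL_2(\mathfrak o)$ of the elementary matrices congruent to the identity modulo $N$. In particular, $\Gamma$ is generated by unipotent elements.
\end{proof}

\subsection{The cotangent bundle}
Let $x\in X$ be a point where $n$ components of $D$ meet. Let $\pi\colon X'\to X$ be the blow-up of $x$, with exceptional divisor $E$, and put $L=\pi^*L_1$. Fix a very ample divisor $H$ on $X'$, and write
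\[
\langle A,B\rangle=A\cdot B\cdot H^{n-2}.
\]
By the Hodge index theorem, this form has signature $(1,\rho-1)$ on $N^1(X')_\RR$, where $\rho$ is the Picard number. By \eqref{eq:numbers} and Lemma~\ref{lem:nef}, the class of $L$ is nonzero, nef and isotropic.

\begin{lemma}\label{lem:leaves}
If $W\subseteq X'$ is a prime divisor with $\langle L,W\rangle=0$, then $\pi(W)\subseteq D$.
\end{lemma}

\begin{proof}
Suppose that $W$ meets $U$. Apply Lemma~\ref{lem:nef} to the curves cut out on $W$ by $n-2$ general members of $|H|$. These realize a general tangent direction at a general point of $W$, so $dz_1$ vanishes on the smooth locus of $W\cap U$. An irreducible component of the preimage of $W\cap U$ in $\HH^n$ is therefore equal to $\{c\}\times\HH^{n-1}$ for some $c\in\HH$.

The first projection of $\Gamma$ is dense in $\SL_2(\RR)$, because it contains the upper and lower elementary matrices with entries in the dense subgroup $N\mathfrak o\subseteq\RR$. The preimage of $W\cap U$ is closed and $\Gamma$-invariant, so it is all of $\HH^n$. This is a contradiction.
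\end{proof}

\begin{lemma}\label{lem:psef}
The class $2L-E$ is not pseudo-effective.
\end{lemma}

\begin{proof}
Suppose that it is. Its divisorial Zariski decomposition \cite[Chapter~III]{Nakayama} has the form
\[
2L-E\equiv P+R,
\]
where $R$ is an effective $\RR$-divisor and $P$ lies in the closure of the movable cone. In particular $\langle P,P\rangle\geq0$.

Since $L$ is isotropic and trivial on $E$, we have $\langle L,P+R\rangle=0$. Since $L$ is nef, it follows that
\[
\langle L,P\rangle=\langle L,R\rangle=0.
\]
The orthogonal complement of $L$ is negative semidefinite with kernel $\RR L$. Hence $P\equiv cL$ for some $c\in\RR$, and so
\begin{equation}\label{eq:relation}
(2-c)L\equiv R+E.
\end{equation}

By Lemma~\ref{lem:leaves}, every component of $R+E$ lies over $D$. Intersect \eqref{eq:relation} with $\pi^*L_2\cdots\pi^*L_n$. The right-hand side gives zero, because the $L_i$ are numerically trivial on $D$. By \eqref{eq:numbers} we get $c=2$. Then the nonzero effective divisor $R+E$ is numerically trivial, which is impossible.
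\end{proof}

\begin{proposition}\label{prop:notwp}
There is a covering family of curves $g\colon C\to X$ such that $g^*\Omega^1_X$ has a quotient line bundle of negative degree. In particular, $\Omega^1_X$ is not weakly positive.
\end{proposition}

\begin{proof}
Choose coordinates $t_1,\dots,t_n$ at $x$ in which $D$ is given by $t_1\cdots t_n=0$. From $dt_i=t_i\cdot dt_i/t_i$ we see that
\[
\Omega^1_X\subseteq\mathfrak m_x\cdot\Omega^1_X(\log D).
\]
Projecting to the first summand in \eqref{eq:KS}, we obtain a morphism
\[
\pi^*\Omega^1_X\to L^{2}(-E)
\]
that is surjective over $U$.

By \cite[Theorem~0.2]{BDPP}, a line bundle that is not pseudo-effective has negative degree on the members of some covering family of irreducible curves. Apply this to $L^2(-E)$, using Lemma~\ref{lem:psef}. Let $C$ be the normalization of a general member, and let $g\colon C\to X$ be the induced map. The image of $g^*\Omega^1_X$ in the pullback of $L^2(-E)$ is nonzero, so it is a line bundle of negative degree.

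A vector bundle that is weakly positive over an open set is nef on every curve meeting that set. This proves the last assertion.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:main}}
Totally real fields exist in every degree. Take $X$ and $\VV$ as in \S\ref{sec:setup}. By Lemma~\ref{lem:big}, we can choose $N$ so large that $\lambda\bigl(-(n+1)D\bigr)$ is big. Lemma~\ref{lem:twist} gives a large submodule without boundary, with locally free pieces and with $\shG_0=\lambda\bigl(-(n+1)D\bigr)$. It agrees with $\shE_\bullet$ on $U$, so $\shT_X\otimes\shG_0\to\shG_1$ is an isomorphism there. This proves (i). Part (ii) is Lemma~\ref{lem:pi1}, and part (iii) is Proposition~\ref{prop:notwp}. \qed

\subsection{Proof of Theorem~\ref{thm:groups}}
(i) Fix $m\geq n+1$. Let $(Y,D)$ be a compactified Hilbert modular $n$-fold on which $\lambda(-mD)$ is big. Let $X\subseteq Y\times Z$ be the intersection of $n$ general very ample divisors. By Bertini's theorem, $X$ is smooth and the pullback $D_X$ of $D$ is a reduced simple normal crossing divisor. Both projections from $X$ are generically finite. The Lefschetz theorem and Lemma~\ref{lem:pi1} give
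\[
\pi_1(X)\simeq\pi_1(Y\times Z)\simeq\pi_1(Z).
\]
Pull $\VV$ back to $X\setminus D_X$. Canonical extensions with unipotent monodromy commute with pullback, so the first piece $\lambda_X$ of the resulting Higgs bundle is the pullback of $\lambda$. Thus $\lambda_X(-mD_X)$ is big, and Lemma~\ref{lem:twist} applies.

(ii) Let $Z'\subseteq Z$ be the intersection of two general very ample divisors. Since $\dim Z'=n-2\geq2$, we have $\pi_1(Z')\simeq\pi_1(Z)$. Apply the construction in (i) to $Z'$, with $m=n+1$, to obtain a variety $X_2$. Let $X_1$ be a compactified Hilbert modular surface on which $\lambda\bigl(-(n+1)D\bigr)$ is big, and put $X=X_1\times X_2$. Then $\pi_1(X)\simeq\pi_1(Z)$.

The exterior tensor product of the two variations of Hodge structure has $w=n$ and satisfies the bigness hypothesis of Lemma~\ref{lem:twist}. Finally, the curves $C\times\{\mathrm{pt}\}$, with $C\to X_1$ as in Proposition~\ref{prop:notwp}, show that $\Omega^1_X$ is not weakly positive. \qed

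\subsection{Proof of Proposition~\ref{prop:pure}}
Write $\shE_\bullet=\gr^F_\bullet\Mmod$. If $\pi_1(X)$ were finite, then by the theorem of the fixed part, $\shE_0$ would become trivial on a finite \'etale cover. It could then contain no big line bundle.

We next show that $\theta\colon\shT_X\to\End(\shE_\bullet)$ is generically injective. Suppose not. Then it has a nonzero kernel on the tangent space at every point. By Kodaira's lemma, there are an ample line bundle $A$, an integer $r\geq1$, and a nonzero section $s$ of $\shE_0^{\otimes r}\otimes A^{-1}$. Give $\shE_0$ the Hodge metric, and give $A$ a metric of positive curvature.

At a point where $|s|$ is maximal, choose a tangent vector $\xi\neq0$ with $\theta(\xi)=0$. By Griffiths' curvature formula, the curvature of $\shE_0$ vanishes in the direction $\xi$. The curvature of $\shE_0^{\otimes r}\otimes A^{-1}$ is therefore strictly negative in that direction. Hence the Levi form of $\log|s|^2$ is strictly positive on $\xi$, which contradicts maximality.

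Since $\theta\wedge\theta=0$, the image of $\shT_X$ lies in the kernel $K$ of the Higgs field of $\End(\shE_\bullet)$. The dual $K^\vee$ is weakly positive by \cite{Zuo} and \cite[Theorem~A]{PW}. The map $K^\vee\to\Omega^1_X$ is generically surjective, so $\Omega^1_X$ is weakly positive as well. \qed

\end{document}
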